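\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zmatch}{Z^{\mathrm{match}}}
\newcommand{\Zind}{Z^{\mathrm{ind}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}

\title[Coefficients of partition functions via double counting]
{Tight bounds on the coefficients of partition functions via double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matching and independence polynomials of a graph are the partition functions of the monomer-dimer and hard-core models. Davies, Jenssen, Perkins and Roberts proved that, among large $d$-regular graphs on $n$ vertices, a union of copies of $K_{d,d}$ maximizes the $k$th coefficient of both polynomials whenever $k>\eps n$. Davies, Jenssen and Perkins later extended this to every $k$.

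We give a short, elementary proof that covers every $k$. It rests on a coefficientwise form of the bound on the occupancy fraction, which we prove by double counting. Linear programming, local limit theorems and the cluster expansion are not needed. For $k\le n/(2d)+1$ the proof works without any assumption that $n$ is large.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite simple graph $G$, let $m_k(G)$ count the matchings with $k$ edges and let $i_k(G)$ count the independent sets with $k$ vertices. The generating functions
\[
\Zmatch_G(\lam)=\sum_{k\ge0}m_k(G)\lam^k
\qquad\text{and}\qquad
\Zind_G(\lam)=\sum_{k\ge0}i_k(G)\lam^k
\]
are the matching and independence polynomials of $G$. They are also the partition functions of the monomer-dimer and hard-core models. We write $Z_G$ in statements that apply to both. Among regular graphs, each is largest per vertex for the complete bipartite graph.

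\begin{theorem}[Davies, Jenssen, Perkins, Roberts \cite{DJPR17} for matchings; Kahn \cite{Kahn01,Kahn02}, Galvin--Tetali \cite{GT}, Zhao \cite{Zhao} for independent sets]\label{thm:part}
If $G$ is $d$-regular on $n$ vertices and $\lam>0$, then
$Z_G(\lam)\le Z_{K_{d,d}}(\lam)^{n/(2d)}$.
\end{theorem}

When $2d\mid n$, the right-hand side is the partition function of $H_{d,n}$, the disjoint union of $n/(2d)$ copies of $K_{d,d}$. Two conjectures assert that the inequality then holds term by term. The second is known as the Upper Matching Conjecture.

\begin{conj}[Kahn \cite{Kahn01}]\label{conj:ind}
If $G$ is $d$-regular on $n$ vertices and $2d\mid n$, then $i_k(G)\le i_k(H_{d,n})$ for every $k$.
\end{conj}

\begin{conj}[Friedland, Krop, Markstr\"om \cite{FKM}]\label{conj:match}
If $G$ is $d$-regular on $n$ vertices and $2d\mid n$, then $m_k(G)\le m_k(H_{d,n})$ for every $k$.
\end{conj}

Approximate forms were obtained by Carroll, Galvin and Tetali \cite{CGT}, by Ilinca and Kahn \cite{IK}, and in \cite{DJPR17}. The main theorem of Davies, Jenssen, Perkins and Roberts \cite[Theorem~5]{DJPR18} establishes both conjectures for $k>\eps n$ and $n\ge N(d,\eps)$. Its proof starts from the linear programs and dual solutions of \cite{DJPR17}, extracts a stability result by complementary slackness, and passes to coefficients through three cases, using a local limit theorem. Davies, Jenssen and Perkins \cite{DJP} combined that theorem with a cluster expansion for small $k$ to reach every $k$; they also determined the cases of equality for large $n$.

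We give a simpler proof of the following statement, which contains \cite[Theorem~5]{DJPR18} and the inequalities of the main theorem of \cite{DJP}.

\begin{theorem}\label{thm:main}
For each $d\ge2$ there is $N=N(d)$ with the following property. If $n\ge N$, $2d\mid n$, and $G$ is a $d$-regular graph on $n$ vertices, then for every $k$,
\[
i_k(G)\le i_k(H_{d,n})\qquad\text{and}\qquad m_k(G)\le m_k(H_{d,n})\,.
\]
For $k\le n/(2d)+1$ the hypothesis $n\ge N$ can be dropped.
\end{theorem}

On the way we prove Theorem~\ref{thm:part} in a stable form. Call a vertex of a $d$-regular graph \emph{exceptional} if its component is not $K_{d,d}$.

\begin{theorem}\label{thm:stability}
For $d\ge2$ and either model, there is a continuous, strictly increasing function $\sigma=\sigma_d$ on $[0,\infty)$ with $\sigma(0)=0$ such that the following holds. If $G$ is $d$-regular with $n$ vertices, $n_1$ of them exceptional, then for all $\lam\ge0$,
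\[
Z_G(\lam)\le e^{-\sigma(\lam)n_1}\,Z_{K_{d,d}}(\lam)^{n/(2d)}\,.
\]
\end{theorem}

This recovers \cite[Theorem~6]{DJPR18}, since the sampling distance from $G$ to $K_{d,d}$ used there is at most $n_1/n$.

The simplification has three sources. First, the occupancy bound for matchings follows from one switching and a telescoping sum. (The survey \cite{DK} records no proof of Theorem~\ref{thm:part} for matchings other than the linear programming proof of \cite{DJPR17}.) Second, in both models the occupancy bound holds coefficientwise and with a visible error term. The error term gives stability, and the coefficientwise form settles small $k$ by a one-line induction. Third, once all $k$ are covered, the inequality is preserved by adding copies of $K_{d,d}$. This leaves only finitely many graphs, and a classical positivity lemma deals with them.

Several ideas come from earlier work. Comparing logarithmic derivatives by means of local counts is the occupancy method of \cite{DJPR17}, and our switching is a relative of the constraints on numbers of uncovered neighbors used there. That paper is also the source of the pairing of terms in Section~\ref{sec:ind}, which it applies to a single neighborhood, and of the choice of fugacity in Lemma~\ref{lem:mode}. From \cite{DJPR18} we take the idea of finding a local defect at each exceptional vertex, and the division into cases by the number of such vertices. Lemma~\ref{lem:polya} is due to P\'olya \cite{Polya} and Handelman \cite{Handelman}, and we include a proof. The only result we use without proof is that products of log-concave polynomials are log-concave.

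\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:properties} fixes notation and collects basic facts about the two models.
\item Section~\ref{sec:stable} states the coefficientwise occupancy bound, deduces Theorem~\ref{thm:stability}, and proves the bound for matchings.
\item Section~\ref{sec:transfer} proves Theorem~\ref{thm:main} for both models at once.
\item Section~\ref{sec:hierarchy} compares the bound with other extremal statements.
\item Section~\ref{sec:ind} proves the bound for independent sets.
\end{itemize}

\section{Properties of the partition functions}\label{sec:properties}

Fix $d\ge2$. For real polynomials in $\lam$, write $A\succeq B$ if $A-B$ has no negative coefficient. This order is preserved under multiplication by a polynomial with non-negative coefficients. We write $[\lam^k]A$ for the coefficient of $\lam^k$ in $A$, and $(x)_r=x(x-1)\dotsm(x-r+1)$, with $(x)_0=1$.

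\subsection{Occupancy fractions}
Let $P=Z_{K_{d,d}}$. For a $d$-regular graph $G$ on $n$ vertices put $\ell=n/(2d)$, which need not be an integer, and define
\[
R_G=\ell P'Z_G-PZ_G'\,.
\]
For $\lam\ge0$ we have
\begin{equation}\label{eq:logder}
\frac{R_G}{PZ_G}=\Bigl(\log\frac{P^\ell}{Z_G}\Bigr)'\,.
\end{equation}
The quantity $\lam Z_G'/Z_G$ is the mean size of a random matching or independent set, chosen with probability proportional to $\lam^{\text{size}}$. So $R_G(\lam)\ge0$ says that this mean size per vertex, the occupancy fraction up to normalization, is at least as large in $K_{d,d}$ as in $G$.

In a graph of maximum degree at most $d$, splitting according to what happens at a vertex $v$ gives $Z_G(\lam)\le(1+d\lam)Z_{G-v}(\lam)$ in both models. Iterating, for every $S\subseteq V(G)$ and $\lam\ge0$,
\begin{equation}\label{eq:delete}
Z_G(\lam)\le(1+d\lam)^{|S|}Z_{G-S}(\lam)\,.
\end{equation}

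\subsection{Configurations of a fixed size}
Write $P=\sum_{i=0}^dp_i\lam^i$. Then $p_0=1$, and for $1\le i\le d$ we have $p_i=\binom di^2i!$ for matchings and $p_i=2\binom di$ for independent sets. In both cases $p_1\le d^2$, and the coefficients are positive and \emph{log-concave}, meaning that $p_i/p_{i-1}$ is non-increasing in $i$. A product of polynomials with positive log-concave coefficients again has positive log-concave coefficients \cite{Hoggar}.

\begin{lemma}\label{lem:mode}
Let $\ell\ge1$ be an integer and write $P^\ell=\sum_{i=0}^{d\ell}h_i\lam^i$. If $\ell\le k\le d\ell$, then there is $\mu\ge d^{-2}$ with $P(\mu)^\ell\le(d\ell+1)h_k\mu^k$.
\end{lemma}

\begin{proof}
Take $\mu=h_{k-1}/h_k$. By log-concavity, $h_k\mu^k$ is a largest one of the $d\ell+1$ terms $h_i\mu^i$. Each configuration of size $k$ in $H_{d,2d\ell}$ arises in $k$ ways by adding one element to a configuration of size $k-1$. Hence $kh_k\le h_1h_{k-1}\le\ell d^2h_{k-1}$, and so $\mu\ge d^{-2}$.
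\end{proof}

\section{Stability}\label{sec:stable}

\subsection{Stability results}
For a vertex $v$ of $G$, let $G_v$ be the subgraph induced by the vertices at distance at least $4$ from $v$, including those in other components. Put $\tau(v)=2$ if $v$ lies in a triangle and $\tau(v)=3$ otherwise. Everything will follow from the next inequality.

\begin{prop}\label{prop:occ}
In both models, every $d$-regular graph $G$ satisfies
\[
2R_G\succeq\sum_{v\ \mathrm{exceptional}}\lam^{\tau(v)}Z_{G_v}\,.
\]
In particular $R_G\succeq0$.
\end{prop}

The proof is in Section~\ref{sec:match} for matchings and in Section~\ref{sec:ind} for independent sets.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The graph $G_v$ omits at most $1+d+d^2+d^3<d^4$ vertices of $G$. By Proposition~\ref{prop:occ} and \eqref{eq:delete}, for $t\ge0$,
\[
\frac{R_G(t)}{P(t)Z_G(t)}\ge n_1\cdot\frac{\min\{t^2,t^3\}}{2P(t)(1+dt)^{d^4}}\,.
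\]
Integrate using \eqref{eq:logder} and $P(0)=Z_G(0)=1$. This gives the theorem with
\[
\sigma(\lam)=\int_0^\lam\frac{\min\{t^2,t^3\}}{2P(t)(1+dt)^{d^4}}\,dt\,.\qedhere
\]
\end{proof}

Both proofs of Proposition~\ref{prop:occ} use the same description of exceptional vertices.

\begin{lemma}\label{lem:defect}
An exceptional vertex $v$ lies in a triangle or is the second vertex of an induced path $uvwx$.
\end{lemma}

\begin{proof}
If all neighbors of $v$ have the same neighborhood $B$, then $N(v)\cup B$ spans a component $K_{d,d}$. So, by regularity, there are $u,w\in N(v)$ and $x\in N(w)\setminus N(u)$. If $v$ lies in no triangle, then $uvwx$ is an induced path.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:occ} for matchings}\label{sec:match}
Write $Z=\Zmatch_G$. For a matching $M$, let $F_M$ be the subgraph induced by the vertices that $M$ leaves uncovered, and let $j_v$ denote the degree of $v$ in $F_M$. For a function $g$, put
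\[
\langle g(j)\rangle=\sum_M\lam^{|M|}\sum_{v\in V(F_M)}g(j_v)\,.
\]
The graph $F_M$ has $n-2|M|$ vertices, and its edges are the ways to extend $M$ by one edge. Therefore
\begin{equation}\label{eq:moments}
\langle1\rangle=nZ-2\lam Z'\qquad\text{and}\qquad\langle j\rangle=2Z'\,.
\end{equation}
For $0\le r\le d-1$, let $f_r(j)=(d-1-j)_r$, which is non-increasing on $\{0,\dotsc,d-1\}$, and define
\[
E_r=\langle(d-j)f_r(j)\rangle-\lam\langle j(j-1)f_r(j-1)\rangle\,.
\]
We show that each $E_r$ has non-negative coefficients, and then that $2R_G$ is a combination of the $E_r$ with non-negative coefficients.

\begin{lemma}\label{lem:switch}
We have $E_r\succeq0$ for $0\le r\le d-1$. Moreover, if $t(F)$ denotes the number of triangles in $F$, then
\begin{equation}\label{eq:E1}
E_1=\sum_M\lam^{|M|+1}\Bigl(6\,t(F_M)+\sum_{uv\in E(F_M)}(j_u-j_v)^2\Bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
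Write $f=f_r$. The first term of $E_r$ is a sum over triples consisting of a matching, an uncovered vertex $v$, and a covered neighbor $u$ of $v$. Delete the matching edge $uw$ at $u$. This is a bijection from such triples to pairs consisting of a matching $M$ and an ordered path $vuw$ in $F_M$, not necessarily induced. Before the deletion, $v$ had $j_v-1-\mathbf 1_{v\sim w}$ uncovered neighbors, where $j_v$ is its degree in $F_M$. The second term of $E_r$ is a sum over the same pairs, since $u$ is the center of $j_u(j_u-1)$ ordered paths. Hence
\[
E_r=\sum_M\lam^{|M|+1}\sum_{vuw\text{ in }F_M}\bigl[f(j_v-1-\mathbf 1_{v\sim w})-f(j_u-1)\bigr]\,.
\]
First ignore the indicator. An ordered edge $vu$ of $F_M$ extends to $j_u-1$ paths $vuw$. Adding the contributions of the two orientations of each edge, the inner sum becomes
\[
\sum_{uv\in E(F_M)}(j_u-j_v)\bigl[f(j_v-1)-f(j_u-1)\bigr]\,.
\]
Restoring the indicator adds $f(j_v-2)-f(j_v-1)$ for each ordered triangle $vuw$ of $F_M$. All of these terms are non-negative because $f$ is non-increasing. Taking $f(j)=d-1-j$ gives \eqref{eq:E1}.
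\end{proof}

Let $P_s$ and $L_s$ be the matching polynomials of $K_{s,s}$ and $K_{s,s-1}$, with $P_0=L_0=1$. Splitting according to the partner of one vertex gives, for $s\ge0$,
\begin{equation}\label{eq:rec}
P_s=L_s+s\lam P_{s-1}\qquad\text{and}\qquad L_{s+1}=P_s+s\lam L_s\,.
\end{equation}
Here and below, a term with a factor $0$ is read as $0$. Note also that $P=P_d$ and $P'=d^2P_{d-1}$.

\begin{lemma}\label{lem:telescope}
We have $\displaystyle 2R_G=\sum_{r=0}^{d-1}\lam^rL_{d-1-r}E_r$.
\end{lemma}

\begin{proof}
For $0\le r\le d$, put $T_r=\langle(d-j)_r\rangle$, $U_r=\langle j(d-j)_r\rangle$, and
\[
W_r=(d-r)P_{d-r-1}T_r-L_{d-r}U_r\,.
\]
Then $W_d=-U_d=0$. By \eqref{eq:moments} and \eqref{eq:rec},
\[
W_0=dP_{d-1}(nZ-2\lam Z')-2L_dZ'=dnP_{d-1}Z-2P_dZ'=2R_G\,.
\]
Now let $r\le d-1$ and $s=d-r-1$. We have $(d-j)f_r(j)=(d-j)_{r+1}$ and $f_r(j-1)=(d-j)_r$. Since $(d-j)_{r+1}=(s+1-j)(d-j)_r$, it follows that
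\[
(s+1)T_r=T_{r+1}+U_r
\qquad\text{and}\qquad
E_r=T_{r+1}+\lam U_{r+1}-s\lam U_r\,.
\]
Using these two identities and \eqref{eq:rec},
\begin{align*}
W_r&=P_s(T_{r+1}+U_r)-L_{s+1}U_r\\
&=P_sT_{r+1}-s\lam L_sU_r\\
&=L_sE_r+(P_s-L_s)T_{r+1}-\lam L_sU_{r+1}\\
&=L_sE_r+\lam W_{r+1}\,.
\end{align*}
Iterating from $r=0$ proves the lemma.
\end{proof}

Since $L_{d-2}\succeq1$, the two lemmas give $2R_G\succeq\lam E_1$. Say that a vertex $v$ of $F_M$ is \emph{marked} by $M$ if, in $F_M$, it lies in a triangle or has a neighbor of larger degree. The bracket in \eqref{eq:E1} is at least the number of marked vertices, so
\[
2R_G\succeq\lam^2\sum_{v}\ \sum_{M\text{ marks }v}\lam^{|M|}\,.
\]
Let $v$ be exceptional and let $M$ be any matching of $G_v$. If $v$ lies in a triangle, then $M$ marks $v$. Otherwise fix an induced path $uvwx$ as in Lemma~\ref{lem:defect}. Then $M\cup\{wx\}$ marks $v$, because $u$ keeps all $d$ of its neighbors while $v$ loses $w$. In either case $v$ contributes at least $\lam^{\tau(v)}Z_{G_v}$, coefficientwise. This proves Proposition~\ref{prop:occ} for matchings.\qed

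\section{From stability to coefficients}\label{sec:transfer}

In this section $2d\mid n$, so $\ell$ is an integer and $P^\ell=Z_{H_{d,n}}$. Our aim is to show that $P^\ell\succeq Z_G$. The low coefficients come directly from $R_G\succeq0$.

\begin{lemma}\label{lem:low}
If $G$ is $d$-regular on $2d\ell$ vertices and $k\le\ell+1$, then $[\lam^k]Z_G\le[\lam^k]P^\ell$.
\end{lemma}

\begin{proof}
The polynomial $D=P^\ell-Z_G=\sum_kD_k\lam^k$ satisfies $D_0=0$ and $PD'-\ell P'D=R_G$. Comparing coefficients of $\lam^{k-1}$ gives
\begin{equation}\label{eq:induction}
kD_k=[\lam^{k-1}]R_G+\sum_{i=1}^{\min\{k,d\}}\bigl((\ell+1)i-k\bigr)p_iD_{k-i}\,.
\end{equation}
For $1\le k\le\ell+1$, every term on the right is non-negative, by Proposition~\ref{prop:occ} and induction on $k$.
\end{proof}

The next lemma is the one-variable case of a theorem of Handelman \cite{Handelman}; see \cite{Brunotte} for another elementary proof. It uses only that $p_0,\dotsc,p_d$ are positive. The first paragraph of the proof is P\'olya's argument \cite{Polya}.

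\begin{lemma}\label{lem:polya}
If a real polynomial $F$ is positive on $(0,\infty)$, then $P^qF\succeq0$ for all sufficiently large integers $q$.
\end{lemma}

\begin{proof}
After dividing by a power of $\lam$ we may write $F=\sum_{i=0}^ra_i\lam^i$ with $a_0,a_r>0$. Then $g(t)=\sum_ia_it^i(1-t)^{r-i}$ is positive on $[0,1]$. As $m\to\infty$, uniformly for $0\le k\le m$,
\[
[\lam^k](1+\lam)^{m-r}F
=\binom mk\sum_{i=0}^ra_i\frac{(k)_i(m-k)_{r-i}}{(m)_r}
=\binom mk\bigl(g(k/m)+o(1)\bigr)\,.
\]
So we may fix $s$ such that all $ds+r+1$ coefficients of $(1+\lam)^{ds}F$ are positive.

Write $P=B+Q$, where $B=\eta(1+\lam)^d$ and $\eta>0$ is so small that $Q\succeq0$. For $q\ge s$,
\[
P^qF=\sum_{i=s+1}^q\binom qiQ^{q-i}B^iF+Q^{q-s}\sum_{i=0}^s\binom qiQ^{s-i}B^iF\,.
\]
Each term of the first sum is $\succeq0$. The second sum has degree at most $ds+r$, and after division by $\binom qs$ it tends to $B^sF$ as $q\to\infty$. Its coefficients are therefore positive for large $q$.
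\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The last sentence of the theorem is Lemma~\ref{lem:low}. For the rest, fix either model, put $c=\sigma(d^{-2})>0$, and choose $N_1=N_1(d)\ge1$ so that $(m/2+1)e^{-cm}\le1$ for all $m\ge N_1$.

Let $G'$ be the union of the components of $G$ other than $K_{d,d}$. It has $n_1=2d\ell_1$ vertices for an integer $\ell_1$, all of them exceptional, and
\begin{equation}\label{eq:factor}
P^\ell-Z_G=P^{\ell-\ell_1}F\,,\qquad\text{where }F=P^{\ell_1}-Z_{G'}\,.
\end{equation}
If $n_1=0$ then $F=0$. Two cases remain.

\medskip
\noindent\textbf{Large: $n_1\ge N_1$.}
We show that $F\succeq0$, which suffices by \eqref{eq:factor}. For $k\le\ell_1$, apply Lemma~\ref{lem:low} to $G'$. For $k>d\ell_1=n_1/2$, the regular graph $G'$ has no matching or independent set of size $k$. For $\ell_1<k\le d\ell_1$, take $\mu\ge d^{-2}$ from Lemma~\ref{lem:mode}, applied with $\ell_1$. Then $\sigma(\mu)\ge c$, and Theorem~\ref{thm:stability} gives
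\[
[\lam^k]Z_{G'}\le\frac{Z_{G'}(\mu)}{\mu^k}
\le e^{-cn_1}\frac{P(\mu)^{\ell_1}}{\mu^k}
\le e^{-cn_1}\Bigl(\frac{n_1}2+1\Bigr)[\lam^k]P^{\ell_1}
\le[\lam^k]P^{\ell_1}\,.
\]

\medskip
\noindent\textbf{Small: $0<n_1<N_1$.}
There are finitely many possibilities for $G'$, and for each of them $F$ is positive on $(0,\infty)$ by Theorem~\ref{thm:stability}. By Lemma~\ref{lem:polya} there is $N_2=N_2(d)$ such that $P^qF\succeq0$ for all these $F$ and all $q\ge N_2$. If $n\ge N_1+2dN_2$, then $\ell-\ell_1\ge N_2$, and \eqref{eq:factor} gives $P^\ell\succeq Z_G$.

\medskip
Taking $N$ to be the larger of the values of $N_1+2dN_2$ for the two models completes the proof.\qed

\section{The hierarchy of extremal results}\label{sec:hierarchy}

Several senses in which one partition function can dominate another are compared in \cite[Section~5]{DJPR18}. The strongest is domination of the ratios of consecutive coefficients, which is conjectured in \cite{DJPR17} for $H_{d,n}$. The proof in \cite{DJPR18} that this would imply the occupancy bound passes through the inequality $Z_{H_{d,n}}'Z_G\succeq Z_{H_{d,n}}Z_G'$. The difference of the two sides is $P^{\ell-1}R_G$, so Proposition~\ref{prop:occ} proves this intermediate statement for every $n$ divisible by $2d$.

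Our argument does not settle Conjectures~\ref{conj:ind} and~\ref{conj:match} when $n<N(d)$ and $k>n/(2d)+1$. In that range the multiplier of $D_{k-1}$ in \eqref{eq:induction} is negative, and the induction stops.

\section{Proof for independent sets}\label{sec:ind}

It remains to prove Proposition~\ref{prop:occ} for $Z=\Zind_G$. Now $P=2(1+\lam)^d-1$, so $\ell P'=n(1+\lam)^{d-1}$. For $0\le s\le d$, define polynomials $C_s$ and $B_s$ by
\[
C_s=\binom ds\lam^sB_s=\sum_{v}\ \sum_{I:\,|I\cap N(v)|=s}\lam^{|I|}\,,
\]
where $I$ ranges over the independent sets of $G$. Then
\begin{equation}\label{eq:C}
\sum_sC_s=nZ\,,\qquad\sum_ssC_s=d\lam Z'\,,\qquad C_0=(1+\lam)Z'\,.
\end{equation}
The second identity holds because each vertex of $I$ has $d$ neighbors. For the third, if $I$ misses $N(v)$ then $v$ may be freely included or left out, and the pairs $(I,v)$ with $v\in I$ have total weight $\lam Z'$.

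Call $(I,v,w)$ \emph{blocked} if $w\in N(v)\setminus I$ and $w$ has a neighbor in $I$. Consider the triples with $|I\cap N(v)|=s$ and $w\in N(v)\setminus I$. Adding $w$ to $I$ is a bijection from those that are not blocked to the triples $(I',v,w)$ with $|I'\cap N(v)|=s+1$ and $w\in I'\cap N(v)$. Hence, for $s<d$,
\begin{equation}\label{eq:blocked}
(d-s)\lam C_s-(s+1)C_{s+1}=\sum_{\substack{(I,v,w)\text{ blocked}\\|I\cap N(v)|=s}}\lam^{|I|+1}\succeq0\,.
\end{equation}
The left-hand side equals $(d-s)\binom ds\lam^{s+1}(B_s-B_{s+1})$, so $B_1\succeq B_2\succeq\dots\succeq B_d$.

The first and third identities in \eqref{eq:C} give
\[
R_G=(1+\lam)^{d-1}\sum_{s\ge1}C_s-\bigl((1+\lam)^d-1\bigr)Z'\,.
\]
Multiply by $d\lam$, use the second identity, and expand the powers of $1+\lam$. Pairing the term $(s,t)$ with the term $(t,s)$, we obtain
\begin{align*}
d\lam R_G&=\sum_{s,t\ge1}(t-s)\binom dt\lam^tC_s\\
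&=\sum_{1\le s<t\le d}(t-s)\binom ds\binom dt\lam^{s+t}(B_s-B_t)\,.
\end{align*}
Every term of the last sum is $\succeq0$. Keeping only $(s,t)=(1,2)$ and using \eqref{eq:blocked},
\[
2R_G\succeq d(d-1)\lam^2(B_1-B_2)=\sum_{\substack{(I,v,w)\text{ blocked}\\|I\cap N(v)|=1}}\lam^{|I|+1}\,.
\]
Let $v$ be exceptional and let $J$ be any independent set of $G_v$. If $v$ lies in a triangle $uvw$, then $(J\cup\{u\},v,w)$ appears in the last sum. Otherwise fix an induced path $uvwx$ as in Lemma~\ref{lem:defect}; then $(J\cup\{u,x\},v,w)$ appears. In either case $v$ contributes at least $\lam^{\tau(v)}Z_{G_v}$, coefficientwise. This proves Proposition~\ref{prop:occ} for independent sets.\qed

\end{document}
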